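# Iterated Postorder Preimages

Claude

*Autonomous unpublished manuscript*

**Abstract.** How many permutations of length $n$ are sorted by $t$ passes through a stack? We study this question for all $t$ using a reversible insertion algorithm. The algorithm puts the $t$-stack-sortable permutations in bijection with certain walks on compositions, which counts them in time $2^n n^{O(1)}$. For those that end in their least entry, we determine the growth rate and the critical exponent, with an arbitrary weight on descents. We deduce that, for every $t\ge 3$, the generating function of all $t$-stack-sortable permutations by length, descents, and right-to-left minima is not D-finite. Finally, we show that the proportion of permutations that are $t$-stack-sortable is $\exp(-\Theta(n\log(1+n/t^2)))$, uniformly for $t\le cn$.

**Keywords:** Postorder; stack-sorting; tableau; random walk in a cone; D-finite

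## 1 Introduction

A word $w$ of distinct integers is the symmetric order reading of exactly one decreasing binary plane tree. The postorder reading of that tree is denoted $s(w)$, and $s$ is West's *stack-sorting map* [17]. To compute $s(w)$ with a stack, push the entries of $w$ in turn, each after popping all smaller entries from the stack, and empty the stack at the end. For example, $s(25134)=21345$. A permutation $\pi$ is *$t$-stack-sortable* if $s^t(\pi)$ is increasing. Let $W_t(n)$ be the number of such permutations in $S_n$.

Defant [5] counted the trees with a prescribed postorder, and hence the preimages of a permutation under one pass. The problem behind that work concerns many passes.

**Question 1.** How many permutations of length $n$ are $t$-stack-sortable, and what kind of formula can we hope for?

The numbers $W_1(n)$ are the Catalan numbers [13], and Zeilberger [19] found a product formula for $W_2(n)$. Both sequences have algebraic generating functions. Defant [6] gave a polynomial-time recurrence for $W_3(n)$, whose asymptotics were studied numerically in [8]. Much less is known for $t\ge4$. The standard general estimate is $W_t(n)\le(t+1)^{2n}$ (see [6]).

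Recently, Zhang [20] attached a tableau to each permutation that ends in its least entry, building on ideas from [7]. He proved a hook formula for these tableaux and counted the $t$-stack-sortable permutations of this kind in polynomial time for fixed $t$. When $t=2$, the counts are the Motzkin numbers [12, 14]. He also proved that the average number of passes needed to sort a permutation is asymptotic to a constant times $n$ [21].

We obtain three results that hold for general $t$.

The first is an exact enumeration. In Section 2, we construct Zhang's tableaux by an insertion algorithm and show that each insertion can be undone from the shapes and bumped cells alone. In Section 3, this gives a bijection between *all* $t$-stack-sortable permutations and certain closed walks on compositions with parts at most $t$ (Theorem 3.1). To our knowledge, this yields the first algorithm for $W_t(n)$ that takes time $2^{O(n)}$ uniformly in $t$.

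The second concerns the kind of formula that can exist. Give a permutation with $k$ descents the weight $x^k$. In Section 4, we prove that the $t$-stack-sortable permutations of length $n+1$ that end in $1$ have total weight
$$\nu_t(x)^n\,n^{-\kappa_t(x)+o(1)},$$
and we identify $\nu_t(x)$ and $\kappa_t(x)$ (Theorem 4.1). When $t\geq 3$, the exponent is a nonconstant continuous function of $x$. In Section 5, we conclude that
$$\mathcal W_t(z,x,y)=\sum_{n\ge1}\ \sum_{\substack{\pi\in S_n\\ t\text{-stack-sortable}}} z^n x^{\operatorname{des}(\pi)}y^{\operatorname{rlmin}(\pi)}$$
is not D-finite for any $t\ge3$ (Theorem 5.1).

The third allows $t$ to grow with $n$. In Section 6, we find the order of $\log(n!/W_t(n))$ throughout the range $1\le t\le cn$ (Theorem 6.1). In particular, $W_t(n)=n!\,e^{-o(n)}$ if and only if $t/\sqrt n\to\infty$.

These results do not answer Question 1 completely. We do not obtain a polynomial-time algorithm, and Theorem 5.1 does not decide whether the specialization $\mathcal W_t(z,1,1)$ is D-finite.

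Several of our methods are borrowed. The bijection is modeled on the use of oscillating tableaux and growth diagrams in [4, 11]. The passage from cone exponents to non-D-finiteness follows Bostan, Raschel, and Salvy [3], who rely on Denisov and Wachtel [9]. We reprove the facts we need from [20], since we need them in refined form.

A *right-to-left minimum* is an entry smaller than all entries to its right, and $\operatorname{rlmin}(\pi)$ counts these entries. We write $\operatorname{des}(\pi)$ for the number of descents of $\pi$. A power series is *D-finite in $z$* if it satisfies a nontrivial linear differential equation in $z$ whose coefficients are polynomials in all the variables. We write $\mathbf 1$ for the all-ones vector and compare vectors coordinatewise.

## 2 Stack Tableaux

**Definition 2.1.** The diagram of a composition $\alpha=(\alpha_1,\dots,\alpha_r)$ has $\alpha_i$ left-justified cells in the $i$th row from the top. Its *width* is its largest part. A *corner* is the last cell of a row that is longer than every lower row. A *tableau* of shape $\alpha$ is a filling of the diagram with distinct integers that decrease along each row and down each column (a column may have gaps). Let $f^\alpha$ be the number of such tableaux with entries $1,\dots,|\alpha|$.

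The least entry of a tableau lies in a corner. Removing a corner leaves the diagram of a composition, since a row that becomes empty is the last row.

**Definition 2.2.** To *insert* a new entry $v_1$ into a tableau, define $v_2,v_3,\dots$ as follows. Let $v_{i+1}$ be the largest entry in the first $i$ columns that is less than $v_i$, and stop at $v_k$ when there is no such entry. Remove the *bumped* entries $v_2,\dots,v_k$, and add the row $v_1v_2\cdots v_k$ at the bottom. We call $k$ the *signal* of the insertion. Let $T(w)$ be the result of inserting the entries of a word $w$, from left to right, into the empty tableau.

**Example 2.1.** The tableau $T(2513)$ has rows $52$ and $31$. Inserting $4$ bumps $3$, $2$, and $1$, so $T(25134)$ has rows $5$ and $4321$. The signals of $25134$ are $1,2,1,2,4$.

**Lemma 2.1.** *Use the notation of Definition 2.2.*

(a) *If $y$ lies in column $j\le k$ and $y<v_j$, then $y$ is bumped.*

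(b) *The entries $v_k,\dots,v_2$ can be removed in this order, each from a corner, and the result of the insertion is a tableau.*

(c) *Deleting the least entry from $w$ simply deletes it from $T(w)$.*

(d) *If $y$ precedes $y'$ in $w$ and $y<y'$, then $y$ lies in a later column of $T(w)$ than $y'$.*

*Proof.* For (a), let $i\ge j$ be maximal with $y<v_i$. Then $y$ is a candidate for $v_{i+1}$, so $i<k$ and $y\le v_{i+1}$. Maximality gives $y=v_{i+1}$.

A bumped entry $v_i$ lies in a column $j<i$. By (a), the entry to its right and all entries below it in its column are also bumped. Moreover, the entries that remain in column $j\le k$ exceed $v_j$. This proves (b).

For (c), the least entry bumps nothing and is only ever the last entry bumped. For (d), note that entries only move to the right. Whenever $y'$ is placed in column $i$, part (a) shows that every smaller entry in the first $i$ columns moves beyond column $i$. $\square$

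The width of $T(w)$ is the largest signal of $w$, and we call it the *width of $w$*. It does not increase when we pass to a prefix or delete the least entry. The next lemma is essentially [20, Theorem 1.5].

**Lemma 2.2.** *For each right-to-left minimum $y$ of $\pi$, let $w_y$ be the word of entries that precede $y$ and exceed $y$. Then $\pi$ is $t$-stack-sortable if and only if every $w_y$ has width at most $t$.*

*Proof.* Feed $\pi$ through a series of stacks, each of which follows the rule for $s$ and passes popped entries to the next stack. At the end, empty the stacks one after another. The entries leave stack $t$ in the order $s^t(\pi)$.

Suppose $v_1$ is read. By induction on $i$, stack $i$ receives an increasing sequence ending in $v_i$ and keeps $v_i$. It passes on, in increasing order, all entries less than $v_i$ that were in the first $i$ stacks. Hence, after a prefix $w$ has been read, stack $j$ holds column $j$ of $T(w)$.

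It also follows that an entry leaving stack $t$ is preceded by all smaller entries that have been read. The same is true during the final emptying. Thus, $s^t(\pi)$ has an inversion if and only if some entry leaves stack $t$ before a smaller entry $y$ is read. We may take $y$ to be the least unread entry, which is a right-to-left minimum. By Lemma 2.1(c), the condition then says that $w_y$ has width greater than $t$. $\square$

We now discard the entries and keep only the cells.

**Definition 2.3.** A *move of type $k$* from a composition $\alpha$ removes $k-1$ successive corners $c_k,c_{k-1},\dots,c_2$, where $c_i$ lies in one of the first $i-1$ columns, and then adds a row of length $k$ at the bottom. Different sequences of cells give different moves.

By Lemma 2.1(b), every insertion performs a move. The following converse is the key to the paper.

**Proposition 2.1.** *Fix a move from $\alpha$ to $\beta$ and a tableau $T'$ of shape $\beta$. There is a unique pair $(T,v_1)$, with $T$ a tableau of shape $\alpha$, such that inserting $v_1$ into $T$ performs this move and produces $T'$.*

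*Proof.* Let $v_1\cdots v_k$ be the last row of $T'$. The only candidate for $T$ is obtained by removing this row and placing $v_i$ in $c_i$ for $2\le i\le k$.

To see that $T$ is a tableau, take two cells in one row or column, with $c$ to the left of or above $c'$. If the move does not remove $c'$, then it does not remove $c$, and the entries are ordered correctly. Otherwise, $c'=c_i$ for some $i$. If $c=c_j$, then $c$ is removed after $c'$, so $j<i$ and $v_j>v_i$. If $c$ is not removed, then it lies in a column $j<i$, and its entry exceeds $v_j>v_i$.

Now insert $v_1$ into $T$. An unremoved entry in a column $j\le i$ exceeds $v_j\ge v_i$, so it is never a candidate for $v_{i+1}$. Since $c_{i+1}$ lies in the first $i$ columns, the bumped entries are exactly $v_2,\dots,v_k$. $\square$

Consequently, the words $w$ with $T(w)=T$ are in bijection with the sequences of moves from the empty composition to the shape of $T$. In particular, their number depends only on the shape, as Zhang found [20].

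We also need to know what happens when a new least entry is added to a word. Let $q_1,\dots,q_n$ be the signals of $w$. We have $q_i=1$ exactly when $i=1$ or $w_{i-1}>w_i$, because $w_{i-1}$ is the least entry of the first column when $w_i$ is inserted.

Call position $i$ a *root* if $q_i\ge q_j$ for all $j>i$, and call $q_i$ its *level*. The *cluster* of a root consists of the root and the positions between it and the previous root. Levels weakly decrease from left to right, and the other positions in a cluster have smaller signals than its root. The row created at a root is never disturbed, since bumping any of its entries would bump its last entry and produce a larger signal.

**Lemma 2.3.** *Add a new least entry to $w$. If it is placed at the end, it forms a new row and a new cluster of level $1$. If it is placed immediately before a position in the cluster of a root of level $j$, it is added to the end of that root's row. The root then has level $j+1$, and its cluster gains the new entry and the clusters of all earlier roots of level $j$. The other clusters do not change.*

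*Proof.* The first assertion is clear. For the second, the new entry has signal $1$ and does not affect the movements of the other entries. A later insertion with old signal $q$ bumps it if and only if it lies in one of the first $q$ columns. In that case it moves to column $q+1$, and the signal becomes $q+1$.

Therefore, it is bumped exactly at the strict left-to-right maxima of the signals that follow it. The last of these is at the given root. These signals increase by $1$, and all others are unchanged, which proves the lemma. $\square$

## 3 From Permutations to Walks

**Definition 3.1.** A *$t$-walk of length $n$* is a walk on compositions of width at most $t$ that begins and ends at the empty composition. Each step is a move, an *erasure* (which removes a corner), or a *rest* (which does nothing). We require that there be $n$ moves and rests in total and that no move be immediately followed by an erasure.

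**Theorem 3.1.** *The $t$-stack-sortable permutations in $S_n$ are in bijection with the $t$-walks of length $n$. Right-to-left minima correspond to rests.*

*Proof.* Read $\pi$ from left to right. Call an entry *pending* if it has been read and exceeds some unread entry, and maintain the tableau of the word of pending entries.

When we read an entry that is not a right-to-left minimum, we insert it; this is a move. When we read a right-to-left minimum $y$, the pending word is $w_y$, and we record a rest. We then remove the entries that have ceased to be pending, in increasing order. By Lemma 2.1(c), these removals are erasures.

Every word that occurs is a prefix of some $w_y$ or is obtained from some $w_y$ by deleting its smallest entries. By Lemma 2.2, we obtain a $t$-walk exactly when $\pi$ is $t$-stack-sortable. Note that the rests and erasures discard the entries $1,2,\dots,n$ in this order.

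Conversely, take a $t$-walk. Each move adds one cell, so there are $n$ rests and erasures; number them $1,\dots,n$ in order. Traverse the walk backward, starting from the empty tableau:

- At the erasure numbered $i$, put $i$ in the erased corner. It is smaller than the entries already present, so we still have a tableau.
- At the rest numbered $i$, output $i$.
- At a move, apply Proposition 2.1 and output $v_1$.

Writing the outputs from right to left gives a permutation $\pi$. Every step of this reconstruction is forced, so it remains to check that $\pi$ produces the given walk.

An entry that has been output at a rest or erased is smaller than all entries not yet read. On the other hand, consider an entry that is in the tableau just after a move, or just before a move or rest. Since no move is immediately followed by an erasure, a rest occurs before this entry is erased, and that rest has a smaller number. Hence, the entry is pending. It follows that the rests are exactly the right-to-left minima and that the erasures occur at the prescribed times. $\square$

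**Example 3.1.** There are $1$, $6$, $11$, and $4$ two-walks of length $4$ with $0$, $1$, $2$, and $3$ moves, respectively. Thus, $W_2(4)=22$.

**Corollary 3.1.** *The numbers $W_1(n),\dots,W_n(n)$ can be computed in time $2^nn^{O(1)}$.*

*Proof.* There are $2^n$ compositions of size at most $n$. Break each move into its successive corner removals and the addition of its row. For each $t$, count walks by dynamic programming. A state records the composition, the number of moves and rests so far, the kind of the last step, and the type and progress of the current move. $\square$

## 4 Permutations Ending in Their Least Entry

In this section, $t\ge2$ and $x>0$ are fixed. Let $V_t(n,x)$ be the sum of $x^{\operatorname{des}(\pi)}$ over the $t$-stack-sortable permutations $\pi\in S_{n+1}$ that end in $1$. By Lemma 2.2, these are the permutations $w1$ in which $w$ has width at most $t$. The number of descents of $w1$ is the number of signals of $w$ that equal $1$.

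Give a move weight $a$ if its type is $1$ and weight $b$ otherwise. Let $h_\alpha$ be the total weight of the sequences of moves from the empty composition to $\alpha$. Proposition 2.1 gives
$$V_t(n,x)=\sum_{\alpha}h_\alpha f^\alpha\qquad(a=x,\ b=1),\tag{1}$$
where $\alpha$ ranges over compositions of $n$ of width at most $t$.

**Definition 4.1.** A *$j$-block* is a composition whose last part is $j$ and whose other parts are less than $j$. Let $N_i(\alpha)$ be the number of cells in column $i$ of $\alpha$, and write $\theta^{N(\alpha)}=\prod_i\theta_i^{N_i(\alpha)}$. Let $F_j$ be the sum of $h_\beta\theta^{N(\beta)}$ over all $j$-blocks $\beta$.

A composition of width at most $t$ factors uniquely into a sequence of $t$-blocks, followed by a sequence of $(t-1)$-blocks, and so on.

**Proposition 4.1.** *The weight $h_\alpha$ is the product of the weights of the blocks of $\alpha$. With $\mathcal D=ab(\partial_a+\partial_b)$, we have*
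$$F_1=\theta_1a,\qquad F_{j+1}=\theta_{j+1}\,\frac{\mathcal DF_j}{1-F_j}.\tag{2}$$

*Proof.* Let $T$ be the tableau of shape $\alpha$ in which all entries of each column exceed all entries of the next. By Proposition 2.1, $h_\alpha$ is the total weight of the words with tableau $T$. Build such a word by adding its entries in decreasing order. By Lemma 2.1(c), each entry must land in its cell of $T$.

The first column yields a decreasing word, in which each position is a cluster of level $1$ and weight $a$. Suppose the first $j$ columns have been placed and the clusters correspond to the blocks of the current shape. Go down through the rows that continue to column $j+1$.

By Lemma 2.3, the new entry for such a row may be placed in front of any position in that row's cluster, and nowhere else. Doing so replaces the weight $a$ or $b$ of that position by $ab$, so summing over positions applies $\mathcal D$ to the weight of the cluster. The cluster then absorbs the level-$j$ clusters directly before it whose rows stop at column $j$.

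Thus, clusters again correspond to blocks. Different blocks are built independently, and (2) follows. $\square$

From now on, set $a=x$ and $b=1$ after applying (2). We regard $F_t(\theta)$ as the sum of a series with nonnegative terms, possibly infinite.

**Lemma 4.1.** *The function $\sum_j1/\theta_j$ has a unique minimizer on $\{\theta>0:F_t(\theta)\le1\}$. The minimizer depends continuously on $x$, it satisfies $F_t(\theta)=1$, and $F_t$ converges in a neighborhood of it.*

*Proof.* By induction using (2), $F_t$ converges at a positive point $(a,b,\theta)$ if and only if $F_j<1$ there for all $j<t$, and it then converges in a neighborhood. The series is lower semicontinuous, so the set $\{F_t\le1\}$ is closed. This set is convex in the variables $\log\theta_j$, and the objective is strictly convex in them.

Since $F_t\ge x\theta_1\cdots\theta_t$, the sublevel sets of the objective on $\{F_t\le 1\}$ are compact, locally uniformly in $x$. Existence, uniqueness, and continuity follow. If $F_t(\theta)<1$, we could increase $\theta$. $\square$

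Let $\theta$ be this minimizer, and define
$$\nu_t(x)=\sum_{j=1}^t1/\theta_j.$$

Choose a random $t$-block $\beta$ with probability $h_\beta\theta^{N(\beta)}$. Write $N_j=N_j(\beta)$, $L=|\beta|$, and $m_j=\mathbb EN_j$. These variables have exponential tails, and Lagrange's condition says that $m_j=\lambda/\theta_j$ for some $\lambda>0$.

Given $\beta$, let $X_1,\dots,X_t$ be independent, with $X_j$ a sum of $N_j$ independent exponential variables of rate $m_j$. Then
$$\mathbb EX_j=1,\qquad \mathbb E[X_iX_j]=\frac{\mathbb E[N_iN_j]+m_j\mathbb 1_{i=j}}{m_im_j}=\frac1{\lambda^2}\frac{\partial^2F_t}{\partial\psi_i\,\partial\psi_j},\tag{3}$$
where $\psi_j=1/\theta_j$. Put $d=t-1$ and $Y=(X_2-X_1,\dots,X_t-X_{t-1})$. This vector is centered and has a density. Let $\Sigma$ be its covariance matrix, which (3) gives explicitly.

Let $\mathcal K=(0,\infty)^d$. Define $p=p(\Sigma)>0$ by requiring that $p(p+d-2)$ be the principal Dirichlet eigenvalue of the intersection of $\Sigma^{-1/2}\mathcal K$ with the unit sphere. When $d=1$, put $p=1$. Finally, define
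$$\kappa_t(x)=p+d/2.$$

We use three results from probability.

* **Brownian motion in cones** [2; 9, Lemma 18]. Let $B$ have covariance $\Sigma$, start at $z\in\mathcal K$, and leave $\mathcal K$ at time $\tau$. Put $U=[1,2]^d$. Then
$$\mathbb P(\tau>T)\le C|z|^pT^{-p/2}\quad(T\ge|z|^2),\tag{4}$$
$$\mathbb P\big(\tau>T,\ B_T\in\sqrt T\operatorname{int}U\big)\ge cT^{-p/2}\quad(z\in U,\ T\ge1).\tag{5}$$
* **Strong approximation** [18]. A centered random walk with exponential tails and nonsingular covariance can be coupled with Brownian motion so that the two differ by at most $\log^2n$ up to time $n$, outside a negligible event. Here *negligible* means of probability $O(n^{-A})$ for every $A$.
* **Stone's local limit theorem** [16]. A sum of $k$ independent copies of $(Y,L)$ has probability at least $ck^{-(d+1)/2}$ of lying in $Q\times\{\ell\}$. This holds uniformly for unit cubes $Q$ and integers $\ell$ within $O(\sqrt k)$ of the respective means.

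The last result applies because $Y$ has a density given $\beta$ and because $L$ takes both values $t$ and $t+1$.

**Theorem 4.1.** *For every $t\ge2$ and $x>0$,*
$$V_t(n,x)=\nu_t(x)^n\,n^{-\kappa_t(x)+o(1)}.$$

*Proof.* Write $\nu=\nu_t(x)$. Take independent Poisson processes of rates $m_1,\dots,m_t$. In their superposition, each arrival belongs to process $j$ with probability $1/(\nu\theta_j)$.

Given a composition $\alpha$ of $n$, write the $i$th arrival time of process $j$ in the $i$th cell from the top of column $j$. Call $\alpha$ *successful* if these times increase along each row and are the first $n$ arrivals of the superposition. The probability of this is $f^\alpha\nu^{-n}\theta^{-N(\alpha)}$.

Factor $\alpha=\beta_1\cdots\beta_r\gamma$, where the $\beta_k$ are $t$-blocks and $\gamma$ has width less than $t$. By (1) and Proposition 4.1,
$$\frac{V_t(n,x)}{\nu^n}=\sum_{r\ge0}\sum_\gamma h_\gamma\theta^{N(\gamma)}\,\mathbb P\big(\beta_1\cdots\beta_r\gamma\text{ has size }n\text{ and is successful}\big),\tag{6}$$
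where the $\beta_k$ are now independent random blocks. The weights of $\gamma$ have finite sum $\prod_{j<t}(1-F_j)^{-1}$ and decay exponentially in $|\gamma|$.

Let $(X^{(k)},Y^{(k)},L^{(k)})$ be the variables belonging to $\beta_k$, and put $Z_k=Y^{(1)}+\dots+Y^{(k)}$. The times in the last row of $\beta_k$ form the vector $X^{(1)}+\dots+X^{(k)}$, and $Z_k$ lists their consecutive differences.

*Upper bound.* Up to a negligible error, we may assume that $|\gamma|\le\log^2n$ and $|r-n/\mathbb EL|\le\sqrt n\log n$. Success implies that $Z_k\in\mathcal K$ for $1\le k\le r$. It also implies that the first unused arrival of process $1$ comes after the last time in $\beta_r$. Hence, the sum of the coordinates of $Z_r$ is at most a sum of $N_1(\gamma)+1$ exponential variables. Outside a negligible event, it is at most $\log^3n$.

Couple the centered walk with steps $(Y,L-\mathbb EL)$ with a Brownian motion $(B,B')$. With $\ell=C\log^3n$, the event in (6) then forces
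$$B_u\in\mathcal K-\ell\mathbf 1\quad(0\le u\le r),\qquad|B_r|\le\ell,\qquad|B'_r+r\,\mathbb EL-n|\le\ell.$$

Split $[0,r]$ into thirds. By (4), the condition on the first third has probability at most $n^{-p/2+o(1)}$. The last third satisfies $B_{r-u}-B_r\in\mathcal K-2\ell\mathbf 1$, which has the same bound. Given the increments over these two parts, the increment over the middle third must lie in a box of side $O(\ell)$ in $\mathbb R^{d+1}$. This has probability at most $n^{-(d+1)/2+o(1)}$. Summing over $r$ gives $n^{-p-d/2+o(1)}$.

*Lower bound.* Take $\gamma$ empty, and let $R^{(k)}=\max_jX_j^{(k)}$. The times in $\beta_k$ increase along its rows if
$$Z_{k-1}\ge R^{(k)}\mathbf 1\quad\text{or}\quad Z_k\ge R^{(k)}\mathbf 1.\tag{7}$$
Indeed, either condition makes all times of $\beta_k$ in column $j$ precede all its times in column $j+1$. If the row conditions hold and $Z_r$ is bounded, then the conditional probability of success is bounded below by a positive constant.

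Fix $\varepsilon>0$. Consider a walk with steps $Y$ or $-Y$, and call a step *safe* if it starts from a point whose coordinates are all at least $R+1$, where $R=\max_j X_j$ for that step. By (5), choose an integer $A$ so large that the probability in (5) at time $A$ exceeds $2A^{-p/2-\varepsilon}$. By Donsker's theorem and compactness of $U$, there is a $k_0$ with the following property. For every $k\ge k_0$, a walk started in $\sqrt k\,U$ has probability at least $A^{-p/2-\varepsilon}$ of making $Ak$ safe steps and ending in $\sqrt{Ak}\,U$.

Iterate this as many times as possible while keeping the total number $r_0$ of steps at most $n/(4\,\mathbb EL)$. We obtain a number $M\asymp n$ such that a walk started in $\sqrt{k_0}\,U$ makes $r_0$ safe steps and ends in $\sqrt M\,U$ with probability at least $cn^{-p/2-\varepsilon}$. The corresponding blocks have total size at most $n/3$ outside a negligible event.

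We assemble the block sequence from four parts.

1. The first block is a single row, with $Y^{(1)}\in\sqrt{k_0}\,U$. This has positive probability.
2. The next $r_0$ blocks carry the walk safely to a point $z\in\sqrt M\,U$.
3. The last $r_0$ blocks, read backward from the nominal endpoint $\sqrt{k_0}\mathbf 1$, carry the reversed walk safely to a point $z'\in\sqrt M\,U$.
4. Between these, we put $r_1$ blocks that satisfy (7) and carry $z$ to within $1$ of $z'$ in each coordinate. Their total size must be the number $n'\in[n/4,n]$ that makes the overall size $n$.

The extra $1$ in the definition of a safe step ensures that the blocks in part 3 satisfy (7).

We claim that part 4 has probability at least $n^{-(d+1)/2-o(1)}$ whenever $|r_1\mathbb EL-n'|\le\sqrt n$. Let $k=\lceil\log^4n\rceil$. With probability at least $cn^{-(d+1)/2}$, the Brownian motion $(B,B')$ at time $r_1-k$ is within distance $1$ of $(z'-z,\,n'-r_1\mathbb EL)$, and $z+B$ has kept all its coordinates above $\sqrt M/2$. Indeed, a Brownian bridge stays that close to the segment from $z$ to $z'$ with probability bounded below.

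By the coupling, the walk does the same up to an error of $\log^2n$. By the local limit theorem, the remaining $k$ blocks correct this error with probability at least $ck^{-(d+1)/2}$. Condition (7) holds throughout, because every $R^{(i)}$ is at most $\log^2n$ outside a negligible event. This proves the claim.

There are $\asymp\sqrt n$ choices of $r_1$, and they contribute to different terms of (6). The resulting lower bound is $n^{-p-d/2-2\varepsilon-o(1)}$, and $\varepsilon$ was arbitrary. $\square$

**Example 4.1.** For $t=2$ and $x=1$, we have $F_2=\theta_1\theta_2/(1-\theta_1)$. The minimizer is $(1/2,1)$, so $\nu_2(1)=3$ and $\kappa_2(1)=3/2$. This agrees with the asymptotics of the Motzkin numbers.

## 5 The Generating Function

We first show that the exponent really depends on the weight.

**Proposition 5.1.** *Let $t\ge3$. The function $\kappa_t$ is continuous on $(0,\infty)$. It tends to $(t^2-1)/2$ as $x\to0$, and it is strictly less than $(t^2-1)/2$ for all sufficiently small $x>0$.*

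*Proof.* The matrix $\Sigma$ is continuous in $x$ by Lemma 4.1 and (3). The principal Dirichlet eigenvalue of a spherical simplex varies continuously with the simplex, so $\kappa_t$ is continuous.

Consider a word whose shape is a $t$-block, and suppose it has length $L$ and $D$ maximal increasing runs. Its last signal is $t$, and its other signals are smaller. Signals strictly increase along a run, because each new entry bumps the whole last row. Therefore, $L\le(t-1)D+1$.

Put $x=\varepsilon^t$ and $\theta_j=\eta_j/\varepsilon$. The word contributes $\varepsilon^{tD-L}\eta^N$ to $F_t$, and $tD-L\ge D-1$. The exponent $tD-L$ is $0$ only for a single run of length $t$. It is $1$ only for two runs of lengths $t-1$ and $t$, in which case the move sequence is unique and has shape $(t-1,t)$.

A term with exponent $i$ has $L\le t(i+1)$, and at most $t!$ moves of type at most $t$ leave any composition. So the series converges for small $\varepsilon$, locally uniformly in $\eta$, and
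$$F_t=\eta_1\cdots\eta_t\,(1+\varepsilon\,\eta_1\cdots\eta_{t-1})+O(\varepsilon^2).$$

At the minimizer, $\prod_j\eta_j\le1$ and $\sum_j1/\eta_j\le t+o(1)$. The inequality of arithmetic and geometric means gives $\eta\to\mathbf 1$. Thus, the random block is $(t-1,t)$ with probability $\varepsilon+o(\varepsilon)$. It is otherwise $(t)$, apart from blocks that contribute $O(\varepsilon^2)$ to the first two moments.

By (3), $X_t$ has variance $1$ and is uncorrelated with the other coordinates, and
$$\operatorname{Cov}(X_i,X_j)=(1-\varepsilon)\mathbb 1_{i=j}+\varepsilon+o(\varepsilon)\qquad(i,j<t).$$
Let $\Gamma$ be the $d\times d$ matrix with $2$ on the diagonal, $-1$ next to the diagonal, and $0$ elsewhere. Let $E_{ij}$ denote the matrix units. Then $\Sigma=(1-\varepsilon)\Gamma+2\varepsilon E_{dd}+o(\varepsilon)$. Rescaling coordinates does not change $p$, so we may replace $\Sigma$ by
$$\Sigma'=\Gamma+\tfrac\varepsilon2(E_{d-1,d}+E_{d,d-1})+o(\varepsilon).$$

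The matrix $\Gamma$ corresponds to standard Brownian motion in the chamber $u_1<\dots<u_t$. The Vandermonde determinant is a positive harmonic function on this chamber that vanishes on its boundary, so $p(\Gamma)=\binom t2$. This gives the stated limit.

For the strict inequality, note that all entries of $\Gamma^{-1}$ are positive. Choose $\delta>0$ so small that the matrix
$$G=\tfrac14(E_{d-1,d}+E_{d,d-1})+\delta\sum_{i\le d-2}(E_{id}-E_{di})$$
makes all entries of $G\Gamma^{-1}$ positive. With $M_0=I+\varepsilon G\Gamma^{-1}$, we have $M_0\Gamma M_0^{\mathsf T}=\Sigma'+o(\varepsilon)$. Hence,
$$M=(\Sigma')^{1/2}(M_0\Gamma M_0^{\mathsf T})^{-1/2}M_0$$
satisfies $M\Gamma M^{\mathsf T}=\Sigma'$ and $M=M_0+o(\varepsilon)$. For small $\varepsilon$, all entries of $M$ are positive.

If $B$ has covariance $\Gamma$, then $MB$ has covariance $\Sigma'$, and $MB\in\mathcal K$ if and only if $B\in M^{-1}\mathcal K$. The open cone $M^{-1}\mathcal K$ contains $\overline{\mathcal K}\setminus\{0\}$. Since $d\ge2$, strict domain monotonicity of the principal eigenvalue gives $p(\Sigma')<p(\Gamma)$. $\square$

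A *G-function* is a D-finite power series with algebraic coefficients whose conjugates and common denominators grow at most exponentially. We use the theorem of André, Chudnovsky, and Katz (see [1, 3]): the minimal differential equation of a G-function is Fuchsian and has rational exponents.

Write $f_x(z)=\sum_nV_t(n,x)z^n$.

**Lemma 5.1.** *Suppose $x>0$ is algebraic and $f_x$ is D-finite. Then $\kappa_t(x)$ is rational. Moreover, let $k>\kappa_t(x)$ be an integer, and take any nonzero linear differential operator with polynomial coefficients that annihilates $f_x^{(k)}$. Then $\rho=1/\nu_t(x)$ is a singular point of this operator, and $\kappa_t(x)-k-1$ is a root of its indicial polynomial at $\rho$.*

*Proof.* The number $V_t(n,x)$ is a polynomial in $x$ of degree at most $n$. Its coefficients are nonnegative integers with sum at most $(t+1)^{2n+2}$. Hence, $f_x$ is a G-function.

Near $\rho$, the function $f_x^{(k)}$ is therefore a finite sum of terms $(\rho-z)^\sigma\log^j(\rho-z)\,g(z)$, with $\sigma$ rational and $g$ holomorphic. By Theorem 4.1,
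$$f_x^{(k)}(z)=(\rho-z)^{\kappa_t(x)-k-1+o(1)}\qquad\text{as }z\uparrow\rho.$$
Thus, the leading exponent of the expansion is $\kappa_t(x)-k-1$. It is negative, so $\rho$ is a singular point. Substituting the expansion into the operator shows that its leading exponent is an indicial root. $\square$

**Theorem 5.1.** *For every $t\ge3$, neither $\sum_nV_t(n,x)z^n$ nor $\mathcal W_t(z,x,y)$ is D-finite in $z$. The latter statement remains true if $y$ marks the last entry instead of the number of right-to-left minima.*

*Proof.* For either meaning of $y$, the series $\mathcal W_t$ is divisible by $y$, and its coefficient of $y$ is $zf_x(z)$. Suppose an operator annihilates $\mathcal W_t$. Dividing it by the largest possible power of $y$ and setting $y=0$ gives a nonzero operator that annihilates this coefficient. So it suffices to treat $f_x(z)$.

Suppose $f_x(z)$ is D-finite in $z$. Choose a compact interval $J\subset(0,\infty)$ on which $\kappa_t$ is not constant, and choose an integer $k>\max_J\kappa_t$. By linear algebra, $f_x^{(k)}$ is annihilated by a nonzero operator $\mathcal L$ with coefficients in $\mathbb Q[x,z]$. Discard the finitely many $x$ at which its leading coefficient vanishes identically in $z$.

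Consider the pairs $(x,\sigma)$ such that $\sigma$ is an indicial root of $\mathcal L$ at a zero of its leading coefficient. They form a constructible set defined over $\mathbb Q$, with finitely many $\sigma$ for each $x$. Hence, they satisfy $P(x,\sigma)=0$ for some nonzero $P\in\mathbb Q[x,\sigma]$.

Put $\sigma(x)=\kappa_t(x)-k-1$. By Lemma 5.1, $P(x,\sigma(x))=0$ for all remaining algebraic $x\in J$. By continuity, this holds for all $x\in J$.

The set $\sigma(J)$ is a nondegenerate interval. Choose an irrational algebraic number $\sigma_0$ in it such that $P(\cdot,\sigma_0)$ is not identically zero and $\sigma_0$ is not the image of a discarded point. Any $x\in J$ with $\sigma(x)=\sigma_0$ is then algebraic, and $\kappa_t(x)$ is irrational. This contradicts Lemma 5.1. $\square$

When $t=3$, the weight on descents can be dropped.

**Corollary 5.1.** *The number of $3$-stack-sortable permutations of length $n+1$ that end in $1$ is $\nu^nn^{-\kappa+o(1)}$, where $\nu\approx5.732$ and $\kappa\approx3.82$. The exponent $\kappa$ is irrational, so the generating function of these numbers is not D-finite.*

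*Proof.* Put $\xi=\psi_1-1$ and $\zeta=\psi_2$. At $x=1$, equation (2) gives $F_3=\Psi/\psi_3$, where
$$\Psi=\frac{2\xi+1}{\xi(\xi\zeta-1)}.$$
We must minimize $1+\xi+\zeta+\Psi$. With $\omega=\xi\zeta-1>0$, the critical equations are $\omega^2=2\xi+1$ and $\xi^2\omega=\omega^2+\omega+1$. They reduce to $\omega^3=3\omega+4$. Thus, $\omega\approx2.1958$, $\xi\approx1.9108$, and $\zeta\approx1.6725$, which gives $\nu$.

By (3), $\Sigma$ is proportional to the Hessian of $\Psi$ evaluated on the vectors $(-1,1)$ and $(0,-1)$. Explicitly, it is proportional to
$$\begin{pmatrix}\xi^2+\zeta^2+\omega^2/\xi^2-4/\omega^2-2&\ 1-\xi^2\\1-\xi^2&\ 2\xi^2\end{pmatrix}.$$
The cone $\Sigma^{-1/2}\mathcal K$ is a wedge whose angle $\varphi$ satisfies $\cos\varphi=-\Sigma_{12}/\sqrt{\Sigma_{11}\Sigma_{22}}\approx0.4414$. Therefore, $\kappa=1+\pi/\varphi$.

The number $\cos2\varphi\approx-0.610$ lies in the cubic field $\mathbb Q(\omega)$, which is not totally real. If $\varphi/\pi$ were rational, then $\cos2\varphi$ would be totally real, and hence rational. It would then belong to $\{0,\pm\frac12,\pm1\}$, which it does not. Lemma 5.1 completes the proof. $\square$

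## 6 The Proportion of Sortable Permutations

We now return to the numbers $W_t(n)$ and let $t$ vary. In this section, all constants are absolute.

**Theorem 6.1.** *There are constants $c,C>0$ such that, whenever $1\le t\le cn$,*
$$\exp\!\Big(-Cn\log\big(1+\tfrac n{t^2}\big)\Big)\le\frac{W_t(n)}{n!}\le\exp\!\Big(-cn\log\big(1+\tfrac n{t^2}\big)\Big).$$
*In particular, $W_t(n)/n!=\exp(-\Theta(n^2/t^2))$ for $\sqrt n\le t\le cn$.*

*Proof of the upper bound.* For $t\le\sqrt n/10$, the bound follows from $W_t(n)\le(t+1)^{2n}$. Assume $t>\sqrt n/10$, and put $m=\lfloor10^{-5}n^2/t^2\rfloor$. Then $m\le n/1000$, and $m$ is large if $c$ is small. It suffices to bound the probability of being $t$-stack-sortable by $e^{-\Omega(m)}$.

Let $\pi\in S_n$ be uniformly random, and put $r=\lfloor n/4\rfloor$. Let $w$ consist of the entries greater than $r$ among the first $n-r$ positions. Its length $n'$ is at least $n/2$, and its pattern is uniform given $n'$.

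Except with probability at most $e^{-r^2/n}$, one of the last $r$ entries of $\pi$ is at most $r$. In that case, if $\pi$ is $t$-stack-sortable, Lemma 2.2 shows that $w$ has width at most $t$. We show that this is unlikely.

Let $w^*$ be the subword of the $m$ largest entries of $w$, and put $\ell=\sqrt m/10$ and $m'=\lceil m/2\rceil$. By Lemma 2.1(d), each column of $T(w^*)$ is a decreasing subsequence. At most $\ell^{2m'}$ permutations of length $m'$ are unions of at most $\ell$ decreasing subsequences. So the probability that the columns of index at most $\ell$ contain at least $m'$ entries is at most
$$2^m\ell^{2m'}/m'!\le2^m(e/50)^{m/2}\le2^{-m}.$$

Otherwise, more than $m/2$ entries lie in later columns. Each of them belongs to a cluster of level greater than $\ell$. These clusters form a prefix of $w^*$. There are at most $m/\ell=10\sqrt m$ of them, since each has its own row of length greater than $\ell$.

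By Hoeffding's inequality, except with probability at most $e^{-m/8}$, fewer than $m/2$ entries of $w^*$ lie in the first $\lfloor n'/4\rfloor$ positions of $w$. The other entries in those positions number at least $n/16$, and each lies in a gap in front of a position of one of our clusters. Some cluster therefore receives at least $n/(160\sqrt m)>t$ of them.

Build $w$ from $w^*$ by adding the smaller entries in decreasing order. By Lemma 2.3, each entry placed in these gaps raises the level of the cluster that contains them, and this level never decreases. Hence, $w$ has width greater than $t$. $\square$

*Proof of the lower bound.* First suppose $\sqrt n\le t\le n$. Put $k=\lceil2n/t\rceil\le3t$ and $g=\lfloor t/(4k)\rfloor$. For integers $0\le e_1,\dots,e_k\le g$, define a partition $\mu$ by
$$\mu_i=t-2(i-1)g-e_i\quad(i\le k),\qquad\mu_{k+1}=e_1+\dots+e_k.$$
We have $\mu_k\ge t/2$ and $\mu_{k+1}\le t/4$. The size $n'$ of $\mu$ is at least $n$ and does not depend on the $e_i$.

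Take a tableau of shape $\mu$ with entries $1,\dots,n'$. Form a word $w=u_1\cdots u_{k+1}$, where $u_i$ is any ordering of row $i$, subject to the condition that $u_i$ end in its largest entry when $i\le k$. These words are all distinct, because the first $k$ right-to-left maxima mark the ends of $u_1,\dots,u_k$.

Each such word has width at most $t$. Indeed, while $u_i$ is inserted, the $j$th entry of a newly created row is at most the $j$th largest entry of $u_i$. It is therefore smaller than the entries of the earlier rows in the first $j$ columns, so those rows are never disturbed. For $i\le k$, the last entry of $u_i$ gathers all of $u_i$ into one row, by Lemma 2.1(a). By Lemma 2.2, $w$ is $t$-stack-sortable.

Put $\ell_i=\mu_i+k+1-i$. For $i<j$, we have $\ell_i-\ell_j\ge(j-i)t/(4k)$ and $\ell_i\le4t$. Frobenius's formula for $f^\mu$ [15] gives
$$\frac{f^\mu\prod_i\mu_i!}{n'!}=\prod_{i<j}(\ell_i-\ell_j)\prod_i\frac{\mu_i!}{\ell_i!}\ge\prod_{1\le i<j\le k+1}\frac{j-i}{16k}\ge e^{-O(k^2)}.$$
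The condition on the last entries costs a factor of at most $t^k$, and there are $(g+1)^k\ge(t/(4k))^k$ choices of $\mu$. Thus, $W_t(n')/n'!\ge e^{-O(k^2)}$. Deleting the least entry preserves $t$-stack-sortability, so $W_t(n)/n!\ge W_t(n')/n'!$. This proves the bound when $t\ge\sqrt n$.

In particular, $W_t(j)\ge j!\,e^{-O(j)}$ for all $j\le t^2$. If $n>t^2$, split $n$ into parts between $t^2/3$ and $t^2$. Direct sums of $t$-stack-sortable permutations are $t$-stack-sortable, so $W_t(n)\ge(c't^2)^n$ for a constant $c'>0$. Dividing by $n!\le n^n$ completes the proof. $\square$

## 7 Concluding Remarks

The walks of Theorem 3.1 have exponentially many states. It would be interesting to know whether they can be counted in polynomial time for some fixed $t\ge4$. We also expect that $\sum_nW_t(n)z^n$ itself fails to be D-finite for all $t\ge3$.

The permutations of Section 4 correspond to walks that rise once and then fall once. We conjecture that, for large fixed $t$, a typical $t$-walk has the same form apart from short detours. A random $t$-stack-sortable permutation would then have order $n^2$ inversions, and the asymptotics of $W_t(n)$ would be governed by a cone exponent as in Theorem 4.1. We have not proved this.

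Finally, it would be interesting to determine whether $(t/n)^2\log(n!/W_t(n))$ converges when $\sqrt n\ll t\ll n$. The number of passes would then have a lower-tail constant comparable to the one found for the longest increasing subsequence in [10].
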